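\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dn}{\overline\nabla}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
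\newcommand{\CE}{\mathcal{CE}}
\newcommand{\dV}{\mathsf{d}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm b}}
\newcommand{\Refl}{\textsc{Reflecting}}
\newcommand{\Diss}{\textsc{Dissipative}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Singular jump processes with finite-entropy data]{Gradient flows of singular jump processes with finite-entropy data and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoeksema, Rossi, and Tse proved that the generalized gradient system of a singular jump kernel has a unique reflecting solution when the initial density is bounded. We prove the chain rule, existence, uniqueness, and robustness for every initial datum of finite entropy. No metric is needed, and the results hold for every boundary condition given by a closed Markovian space of test functions. Existence follows from a minimax argument, and stability from a contraction estimate for the entropy. We also determine when Lipschitz test functions suffice. Their density in the energy space is equivalent to uniqueness among bounded dissipative solutions. It guarantees uniqueness among all dissipative solutions if and only if the flux density is bounded, which excludes the two standard structures for the Boltzmann entropy.
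\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Jordan, Kinderlehrer, and Otto \cite{JKO} identified diffusion as a gradient flow of the entropy. The corresponding theory for reversible jump processes was built first on finite state spaces \cite{Maas,Mielke,CHLZ,MPR}. It now covers translation-invariant L\'evy kernels \cite{Erbar14}, bounded kernels on general spaces \cite{PRST}, and singular kernels on $\R^d$ and $\mathbb T^d$ that are almost invariant under small translations \cite{Warren}. In \cite{Erbar14,Warren} the singularity is handled by smoothing in space.

Hoeksema, Rossi, and Tse \cite{HRT} treated singular kernels on abstract metric spaces, where convolution is not available. Their chain rule, and hence their uniqueness theorem, needs a bounded density, and their construction selects the reflecting boundary condition. In this paper we remove both restrictions.

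\medskip
\paragraph{\bf Variational formulation for singular kernels}
Let $\pi$ be a finite measure on a space $V$, and let $\kappa$ be a jump kernel for which $\vartheta(\mathrm dx\,\mathrm dy)=\pi(\mathrm dx)\kappa(x,\mathrm dy)$ is symmetric on $E=V\times V$. An entropy density $\phi$, a dual dissipation density $\psi^*$, and a concave flux density $\alpha$ determine the equation
\begin{equation}\label{IDE}
\partial_tu_t(x)=\int_VF(u_t(x),u_t(y))\,\kappa(x,\mathrm dy),\qquad F(p,q)=\alpha(p,q)\,(\psi^*)'\big(\phi'(q)-\phi'(p)\big).
\end{equation}
Write $\dn\varphi(x,y)=\varphi(y)-\varphi(x)$. The variational formulation of \eqref{IDE} concerns measures $u_t\pi$ and fluxes $\frac12w_t\vartheta$ that satisfy the continuity equation
\begin{equation}\label{CE}\tag{\textsf{CE}}
\int_V\varphi\,(u_t-u_s)\dd\pi=\frac12\int_s^t\!\!\iint_E\dn\varphi\;w_r\dd\vartheta\dd r
\end{equation}
for a suitable class of test functions $\varphi$. Solutions are singled out by the functional
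\begin{equation}\label{L}
\sL_t(u,w)=\sE(u_t)-\sE(u_0)+\int_0^t\big(\sR(u_r,w_r)+\sD(u_r)\big)\dd r .
\end{equation}
Here $\sE(u)=\int\phi(u)\dd\pi$ is the entropy, $\sR$ is the action, and $\sD$ is the Fisher information, whose density is $D(p,q)=\alpha(p,q)\psi^*(\phi'(q)-\phi'(p))$. Precise definitions are in Section~\ref{s:setup}.

\begin{example}\label{ex:standard}
For $\phi(p)=p\log p-p+1$, the two standard choices are
\[
\psi^*(\xi)=\tfrac12\xi^2,\quad\alpha(p,q)=\frac{p-q}{\log p-\log q},\qquad\text{and}\qquad\psi^*(\xi)=4\big(\cosh\tfrac\xi2-1\big),\quad\alpha(p,q)=\sqrt{pq}.
\]
In both cases $F(p,q)=q-p$, $D$ is convex, and $\alpha$ is unbounded. The choice $\phi(p)=p^2/2$, $\alpha=1$, $\psi^*(\xi)=|\xi|^\gamma/\gamma$ with $\gamma>1$ gives the nonlocal $\gamma$-Laplacian, again with convex $D$.
\end{example}

In \cite{HRT}, $(V,\dV)$ is a separable metric space, $D$ is convex, and
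\begin{equation}\label{HRTsetting}
c_\kappa:=\sup_{x\in V}\int_V(1\wedge\dV^2(x,y))\,\kappa(x,\mathrm dy)<\infty,\qquad\lim_{\xi\to0}\frac{\psi^*(\xi)}{\xi^2}\in(0,\infty).
\end{equation}
A \Diss{} solution satisfies \eqref{CE} for bounded Lipschitz functions, and $\sL_t\le0$. Such solutions exist for all data of finite entropy, but they need not be unique. A \Refl{} solution has a bounded density, satisfies \eqref{CE} for all $\varphi$ in
\[
\cX_2=\{\varphi\in L^\infty(\pi):\dn\varphi\in L^2(\vartheta)\},
\]
and has $\sL_t=0$. Main Theorems 2--4 of \cite{HRT} give the characterization, existence, uniqueness, and robustness of these solutions. The outlook of that paper leaves open whether the chain rule and uniqueness survive without the bound on the density. It also asks whether $\cX_2$ can be replaced by a smaller space that encodes another boundary condition. We answer both questions affirmatively.

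\medskip
\paragraph{\bf Setup and $\sF$-solutions}
We keep the convexity of $D$. We drop the metric, and we only ask that $\psi^*$ be doubling near zero. Let $\cX$ be the space of bounded $\varphi$ with $\psi^*(\dn\varphi)\in L^1(\vartheta)$; under \eqref{HRTsetting} it equals $\cX_2$. A \emph{test space} is a subspace $\sF\subset\cX$ that is closed, stable under contractions, and dense in $L^1(\pi)$ (Definition~\ref{def:F}). The Fisher information is set to $+\infty$ on densities that violate the boundary condition encoded by $\sF$.

The class $\CE_\sF$ consists of the pairs of finite action and finite Fisher information that satisfy \eqref{CE} \emph{for every $\varphi\in\sF$ for which its right-hand side converges absolutely}. An \emph{$\sF$-solution} is a pair in $\CE_\sF$ with $\sL_t=0$ for all $t$. For $\sF=\cX$ we call it \Refl. If the density is bounded, this is the notion of \cite{HRT}.

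\begin{mainthm}[Chain rule and characterization]\label{main1}
The chain rule for the entropy holds along every $(u,w)\in\CE_\sF$. For such a pair, the inequality $\sL_T\le0$, the balance $\sL_t=0$ for all $t\in[0,T]$, and the relation $w_t(x,y)=-F(u_t(x),u_t(y))$ are equivalent.
\end{mainthm}

\begin{mainthm}[Existence and uniqueness]\label{main2}
For every test space $\sF$ and every initial density of finite entropy there is exactly one $\sF$-solution. Its density belongs to $C([0,T];L^1(\pi))$. The relative entropy between two $\sF$-solutions is nonincreasing in time.
\end{mainthm}

\begin{mainthm}[Robustness]\label{main3}
Suppose that $\cX$ is dense in $L^1(\pi)$, as it is under \eqref{HRTsetting}. Let $a_n\ge0$ be symmetric and uniformly bounded, with $a_n\to1$ $\vartheta$-a.e. Let the initial densities converge weakly in $L^1(\pi)$, with convergent finite entropies: $\sE(u^n_0)\to\sE(u_0)<\infty$. Then the \Refl{} solutions for $a_n\vartheta$ converge to the \Refl{} solution for $\vartheta$, strongly in $L^1(\pi)$ and uniformly in time. The entropies, actions, and Fisher informations converge as well.
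\end{mainthm}

Theorem~\ref{th:robust} also allows the test spaces to vary. In the linear case, the $\sF$-solution is given by the Markov semigroup of the Dirichlet form generated by $\sF$ (Corollary~\ref{cor:linear}).

\medskip
\paragraph{\bf Lipschitz test functions and non-uniqueness}
By \cite[Corollary 4.14]{HRT}, if $\Lipb(V)$ is dense in $\cX_2$, then \Diss{} solutions with bounded density are \Refl. We prove a converse, and we determine whether the bound is needed.

\begin{mainthm}[Uniqueness of \Diss{} solutions]\label{main4}
Assume \eqref{HRTsetting}.
\begin{enumerate}
\item $\Lipb(V)$ is dense in $\cX_2$ if and only if every bounded initial density admits exactly one \Diss{} solution with bounded density.
\item If $\alpha$ is bounded and $\Lipb(V)$ is dense in $\cX_2$, then every initial density of finite entropy admits exactly one \Diss{} solution.
\item If $\alpha$ is unbounded, there are a compact set $V\subset\R$, a measure $\pi$, and a kernel $\kappa$ satisfying \eqref{HRTsetting}, such that $\Lipb(V)$ is dense in $\cX_2$ and some bounded initial density admits two different \Diss{} solutions.
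\end{enumerate}
\end{mainthm}

Part (3) applies to both Boltzmann structures of Example~\ref{ex:standard}. It shows that the bound along the curve in \cite[Corollary 4.14]{HRT} cannot be replaced by a bound at time zero.

The Appendix contains two more examples. In the first, no metric satisfying \eqref{HRTsetting} makes the Lipschitz functions dense; the existence of such a metric is discussed in \cite[Appendix D.1]{HRT}. In the second, $D$ is not convex, and both the chain rule and uniqueness fail for bounded densities. So convexity cannot simply be omitted from Main Theorems \ref{main1} and \ref{main2}.

\medskip
\paragraph{\bf Methods and earlier work}
For the chain rule we test \eqref{CE} with a truncation of $\phi'$ evaluated at a \emph{time average} of the density. By Jensen's inequality this function is admissible, however large the density is. Averaging in time is a classical route to chain rules, see \cite{AL} and, in a setting close to ours, \cite{ErbarB}. To show that $\CE_\sF$ is convex and closed, we cut off test functions where the averaged density is large. Cut-offs of this kind are familiar from Markov uniqueness, see \cite{CF}. The derivation of uniqueness from convexity is due to Gigli \cite{Gigli} and is used in \cite{PRST,Warren,HRT}. Applied to solutions with different initial data, it gives our contraction estimate.

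For existence we apply a minimax argument directly to $\sL_T$, without approximating the kernel. This is what allows a general $\sF$. The idea belongs to the tradition of the Brezis--Ekeland principle \cite{BE,GT}. Eiter and Lasarzik \cite{EL} use a related device in a time-discrete scheme. Pinzi, Riva, and Savar\'e \cite{PRS} apply a minimax theorem to De Giorgi's functional for doubly nonlinear equations, after a convexification in spaces of measures. The example in Main Theorem~\ref{main4}(3) is a nonlocal instance of the failure of density in weighted Sobolev spaces, for which see \cite{CM}.

\medskip
\paragraph{\bf Outlook}
As in \cite{HRT}, the measure $\pi$ is finite, so our results do not contain those of \cite{Erbar14} for the Lebesgue measure on $\R^d$. We do not decide whether solutions always exist when $D$ is not convex. We also do not treat the two-particle kernels that form the third question in the outlook of \cite{HRT}.

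\medskip
\paragraph{\bf Plan of the paper}
Sections~\ref{s:prelim} and \ref{s:setup} contain the notation, assumptions, and basic estimates. Section~\ref{s:structure} proves the chain rule and uniqueness. Existence and robustness are stated in Section~\ref{s:results} and proved in Section~\ref{s:proofs}. Section~\ref{s:lip} applies them to prove Main Theorem~\ref{main4}.

\section{Preliminaries of measure theory}\label{s:prelim}

Throughout, $(V,\mathfrak B,\pi)$ is a finite measure space and $\vartheta$ is a $\sigma$-finite measure on $E=V\times V$. We assume that $\vartheta$ is invariant under $(x,y)\mapsto(y,x)$, and that $\vartheta(N\times V)=0$ whenever $\pi(N)=0$. Thus a property that holds $\pi$-a.e.\ holds at both ends of $\vartheta$-a.e.\ edge.

We write $\R_+=[0,\infty)$, and $L^1_+$ for the nonnegative cone of $L^1(\pi)$. For a function $f$ on $\R_+^2$ and $v\in L^1_+$ we put
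\[
f[v](x,y)=f(v(x),v(y)).
\]
We fix $T>0$ and set $\Omega=[0,T]\times E$ and $\mu=\mathrm dt\otimes\vartheta$. We use the convention $\pm\infty\cdot0=0$. A weakly continuous curve $[0,T]\to L^1(\pi)$ is Bochner integrable, and we work with a jointly measurable version of it.

\medskip
\paragraph{\bf An equivalent finite measure}
Choose a symmetric $\vartheta$-integrable function $g:E\to(0,1]$, and let $h\pi$ be the first marginal of $g\vartheta$. The measure
\[
m=\frac{g(x,y)}{(1+h(x))(1+h(y))}\,\vartheta
\]
is finite and has the same null sets as $\vartheta$. Moreover $m\le\vartheta$, and both marginals of $m$ are bounded by $\pi$. We shall topologize fluxes by $L^1(\mathrm dt\otimes m)$.

\medskip
\paragraph{\bf Standard tools}
We use the theorems of Vitali, de la Vall\'ee Poussin, and Dunford--Pettis, and dominated convergence with majorants that converge in $L^1$; see \cite{Bogachev}. We also use Mazur's lemma, by which closed convex sets are weakly closed, and Jensen's inequality for convex lower semicontinuous functionals of Bochner integrals.

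\section{Setup for variational structures}\label{s:setup}

\subsection{Entropy and dissipation}
The following assumptions are in force everywhere except in Example~\ref{ex:nonconvex}.

\begin{assumption}[Entropy]\label{A:E}
The function $\phi\in C(\R_+)\cap C^1((0,\infty))$ is convex and superlinear. We put $\phi'(0)=\phi'(0+)\in[-\infty,\infty)$. There is $u_*\ge0$ with $\phi(u_*)=\phi'(u_*)=0$.
\end{assumption}

In \cite{HRT} only $\min\phi=0$ is required, which also allows $\phi(0)=0<\phi'(0)$. In that case one subtracts $\phi'(0)p$ from $\phi(p)$. This does not change $\sL_t$ when constants are test functions, since mass is then conserved.

\begin{assumption}[Dissipation]\label{A:D}
The function $\psi^*:\R\to\R_+$ is even, convex, differentiable, and superlinear. It vanishes exactly at $0$, and $\limsup_{\xi\to0}\psi^*(2\xi)/\psi^*(\xi)<\infty$.
\end{assumption}

Consequently, for all $\lambda,K>0$,
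\begin{equation}\label{doubling}
\psi^*(\lambda\xi)\le C_{\lambda,K}\,\psi^*(\xi)\qquad\text{if }|\xi|\le K .
\end{equation}

\begin{assumption}[Flux density]\label{A:F}
The function $\alpha:\R_+^2\to\R_+$ is continuous, concave, symmetric, and not identically zero.
\end{assumption}

Then $\alpha$ is nondecreasing in each variable and positive on $(0,\infty)^2$, and $\alpha(p,q)\le C(1+p+q)$.

Let $\Lambda(p,q)=\phi'(q)-\phi'(p)$ for $p\ne q$, and $\Lambda(p,p)=0$. Following \cite{PRST,HRT}, $D$ is the lower semicontinuous envelope of
\[
D^+(p,q)=\begin{cases}\alpha(p,q)\,\psi^*(\Lambda(p,q))&\text{if }\alpha(p,q)>0,\\0&\text{if }p=q=0,\\+\infty&\text{otherwise.}\end{cases}
\]
Thus $D=D^+$ on $\{\alpha>0\}$, and $D=0$ on the diagonal. On the relatively open set
\[
O=\{(p,q)\in\R_+^2:\ p\ne q,\ \alpha(p,q)>0,\ |\Lambda(p,q)|<\infty\}
\]
the function $F=\alpha\,(\psi^*)'(\Lambda)$ is continuous. We put $F=0$ on the diagonal and leave $F$ undefined elsewhere.

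\begin{assumption}[Fisher information]\label{A:C}
The function $D$ is convex.
\end{assumption}

Let $\psi$ be the conjugate of $\psi^*$, and let $\hat\psi(w,a)=\sup_{\xi}\{\xi w-a\psi^*(\xi)\}$ for $a\ge0$. This equals $a\psi(w/a)$ if $a>0$, and it is infinite if $a=0\ne w$. It is even in $w$ and nonincreasing in $a$, and $(p,q,w)\mapsto\hat\psi(w,\alpha(p,q))$ is convex and lower semicontinuous. Young's inequality reads
\begin{equation}\label{young}
\lambda|\xi w|\le\hat\psi(w,a)+a\psi^*(\lambda\xi)\qquad(\lambda>0).
\end{equation}
For $v\in L^1_+$ and measurable $w:E\to\R$ we define
\[
\sE(v)=\int_V\phi(v)\dd\pi,\qquad\sR(v,w)=\frac12\iint_E\hat\psi(w,\alpha[v])\dd\vartheta,\qquad\sD(v)=\frac12\iint_ED[v]\dd\vartheta .
\]
These are the functionals of \cite[Section 3]{HRT}, where it is shown that a flux of finite action has the form $\frac12w\vartheta$.

The next lemma shows, in particular, that the strict convexity of $\phi$ assumed for uniqueness in \cite{HRT} is automatic.

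\begin{lemma}\label{l:convex}
\begin{enumerate}
\item The function $\phi'$ is concave on $(0,\infty)$ and Lipschitz on $[\eps,\infty)$ for each $\eps>0$. For each $M>0$ there is $c_M>0$ with $\Lambda(p,q)\ge c_M(q-p)$ for $0\le p\le q\le M$.
\item $\psi^*(q\wedge M-p\wedge M)\le C_MD(p,q)$ for all $p,q\ge0$. In particular, $D>0$ off the diagonal.
\item If $\beta\in C(\R_+)$ and $|\beta(q)-\beta(p)|\le|\Lambda(p,q)|$ for all $p,q$, then
\begin{equation}\label{beta}
|\beta(q)-\beta(p)|\,|w|\le\hat\psi(w,\alpha(p,q))+D(p,q)\qquad\text{for all }p,q\ge0,\ w\in\R .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D$ is convex and vanishes on the diagonal, $D((1-\theta)p+c,(1-\theta)q+c)\le(1-\theta)D(p,q)$ for $c\ge0$ and $\theta\in(0,1)$. Letting $\theta\downarrow0$ gives
\begin{equation}\label{shift}
D(p+c,q+c)\le D(p,q).
\end{equation}

(1) Take $p,c>0$ and $q=p+c$ in \eqref{shift}. As $\alpha$ is positive and nondecreasing, and $\psi^*$ is strictly increasing on $\R_+$, we get $\Lambda(p+c,p+2c)\le\Lambda(p,p+c)$. So the continuous function $\phi'$ is concave. It is also nondecreasing and unbounded, which gives the other assertions with $c_M=\Lambda(M,M+1)>0$.

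(2) Let $p<q$. The convex function $D(p,\cdot)$ vanishes at $p$, so it is nondecreasing on $[p,\infty)$. With \eqref{shift} and (1),
\[
D(p,q)\ge D(p\wedge M+1,q\wedge M+1)\ge\alpha(1,1)\,\psi^*\big(c_{M+1}(q\wedge M-p\wedge M)\big).
\]
Now use \eqref{doubling}.

(3) The function $\alpha(p,q)\psi^*(\beta(q)-\beta(p))$ is continuous and at most $D^+$, hence at most $D$. Apply \eqref{young}.
\end{proof}

\begin{lemma}[Fluxes]\label{l:flux}
\begin{enumerate}
\item On a $\sigma$-finite measure space $(Y,\nu)$, suppose that $\int\hat\psi(w_n,b_n)\dd\nu\le C$, that the functions $\zeta_n$ are uniformly bounded, and that $b_n\psi^*(\zeta_n)\le g\in L^1(\nu)$. Then
\[
\int_B|\zeta_nw_n|\dd\nu\le\frac C\lambda+C_\lambda\int_Bg\dd\nu\qquad\text{for all measurable }B\text{ and all }\lambda>0 .
\]
In particular, if $\zeta_nw_n$ converges a.e., it converges in $L^1(\nu)$.
\item If $\int_\Omega\hat\psi(w^n,b^n)\dd\mu\le C$ and $(b^n)$ is uniformly integrable for $\mathrm dt\otimes m$, then $(w^n)$ is relatively weakly compact in $L^1(\mathrm dt\otimes m)$. One may take $b^n=\alpha[u^n]$ if $\sup_{n,t}\sE(u^n_t)<\infty$.
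\item Let $\zeta$ be bounded with $\psi^*(\zeta)\in L^1(\mu)$, and let $b>0$ be constant. Then $w\mapsto\int_\Omega\zeta w\dd\mu$ is weakly continuous on the set $\{w\in L^1(\mathrm dt\otimes m):\int_\Omega\hat\psi(w,b)\dd\mu\le C\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{young}, \eqref{doubling}, and Vitali's theorem. For (2), \eqref{young} and $m\le\vartheta$ give
\[
\lambda\int_B|w^n|\dd m\dd t\le C+\psi^*(\lambda)\int_Bb^n\dd m\dd t,
\]
so $(w^n)$ is uniformly integrable. The last assertion of (2) holds because $\alpha$ grows at most linearly and the marginals of $m$ are bounded by $\pi$. In (3) the set is closed and convex. The map is affine, and strongly continuous on this set by (1). Mazur's lemma applies to its sublevel and superlevel sets.
\end{proof}

For $v,\tilde v$ of finite entropy and $\theta\in(0,1)$, define
\[
\sJ_\theta(v,\tilde v)=(1-\theta)\sE(v)+\theta\sE(\tilde v)-\sE((1-\theta)v+\theta\tilde v),\qquad\sJ=\sJ_{1/2}.
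\]
As $\theta\downarrow0$, the integrand of $\sJ_\theta/\theta$ increases by concavity in $\theta$. Its integral tends to the relative entropy
\begin{equation}\label{relent}
\mathscr H(\tilde v\,|\,v)=\int_V\big(\phi(\tilde v)-\phi(v)-\phi'(v)(\tilde v-v)\big)\dd\pi\in[0,\infty].
\end{equation}

\begin{lemma}[The Jensen gap]\label{l:gap}
\begin{enumerate}
\item For all $C,\eps>0$ there is $\delta>0$ such that $\sE(v),\sE(\tilde v)\le C$ and $\sJ(v,\tilde v)\le\delta$ imply $\|v-\tilde v\|_{L^1}\le\eps$.
\item If $v_n\rightharpoonup v$ in $L^1(\pi)$ and $\limsup\sE(v_n)\le\sE(v)<\infty$, then $\limsup\sJ(v_n,\tilde v)\le\sJ(v,\tilde v)$ for every $\tilde v$ of finite entropy, and $v_n\to v$ strongly.
\item If $u_*\le M\le M'\le\infty$, then $\sJ(v\wedge M,v\wedge M')\le\int_{\{v>M\}}\phi(v)\dd\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $v,\tilde v\le M$, the integrand of $\sJ$ is at least $c_M|v-\tilde v|^2/8$. The remaining set contributes at most $\int_{\{v>M\}}v\dd\pi+\int_{\{\tilde v>M\}}\tilde v\dd\pi$ to the $L^1$ distance, which is uniformly small for large $M$. This proves (1). The inequality in (2) is the weak lower semicontinuity of $\sE$; then take $\tilde v=v$ and use (1). Part (3) holds pointwise, since $\phi$ is nonnegative and nondecreasing on $[u_*,\infty)$.
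\end{proof}

\subsection{Test spaces}
Put $\cQ(\varphi)=\iint_E\psi^*(\dn\varphi)\dd\vartheta$. By \eqref{doubling} and convexity,
\[
\cX=\{\varphi\in L^\infty(\pi):\cQ(\varphi)<\infty\}
\]
is a linear space.

\begin{definition}\label{def:F}
A \emph{test space} is a linear subspace $\sF\subset\cX$ with the following properties.
\begin{itemize}
\item[(F1)] If $\varphi\in\sF$ and $g:\R\to\R$ is Lipschitz with $g(0)=0$, then $g(\varphi)\in\sF$.
\item[(F2)] If $\varphi_n\in\sF$, $\sup_n(\|\varphi_n\|_\infty+\cQ(\varphi_n))<\infty$, and $\varphi_n\to\varphi$ in $L^1(\pi)$, then $\varphi\in\sF$.
\item[(F3)] $\sF$ is dense in $L^1(\pi)$.
\end{itemize}
For $v\in L^1_+$ we set $\sD_\sF(v)=\sD(v)$ if $v\wedge M-u_*\in\sF$ for all $M\ge u_*$, and $\sD_\sF(v)=+\infty$ otherwise.
\end{definition}

By (F1) and polarization, $\sF$ is an algebra. The space $\cX$ satisfies (F1) and (F2), so it is a test space as soon as it is dense. By Lemma~\ref{l:convex}(2), $\sD_\cX=\sD$.

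\begin{example}\label{ex:dirichlet}
Let $\psi^*$ be quadratic at zero, as in \eqref{HRTsetting}. Consider a Dirichlet form on $L^2(\pi)$ that is given on its domain by $\frac12\iint\dn f\,\dn g\dd\vartheta$. The bounded elements of its domain form a test space; see \cite[Chapter 1]{FOT}. Constants need not belong to it. For instance, a space of functions that vanish on a boundary imposes the condition $u=u_*$ there.
\end{example}

\begin{lemma}\label{l:DF}
The functional $\sD_\sF$ is convex and lower semicontinuous on $L^1_+$. If $\sD_\sF(v)<\infty$ and $g:\R_+\to\R$ is Lipschitz and constant near infinity, then $g(v)-g(u_*)\in\sF$.
\end{lemma}

\begin{proof}
The last assertion follows from (F1). For $M'=M/\min(\theta,1-\theta)$ we have
\[
((1-\theta)v+\theta\tilde v)\wedge M=\big((1-\theta)(v\wedge M')+\theta(\tilde v\wedge M')\big)\wedge M .
\]
So the constraint in the definition of $\sD_\sF$ is convex, by (F1). If $v_n\to v$ in $L^1(\pi)$ and $\sD_\sF(v_n)$ is bounded, then $\cQ(v_n\wedge M)$ is bounded by Lemma~\ref{l:convex}(2). Hence $v\wedge M-u_*\in\sF$ by (F2). Finally, $\sD$ is convex, and it is lower semicontinuous by Fatou's lemma.
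\end{proof}

By Fatou's lemma again, the convex functional
\[
\sA(u,w)=\int_0^T\big(\sR(u_t,w_t)+\sD_\sF(u_t)\big)\dd t
\]
is lower semicontinuous for convergence in $L^1(\mathrm dt\otimes\pi)\times L^1(\mathrm dt\otimes m)$.

\subsection{The continuity equation}

\begin{definition}\label{def:CE}
The class $\CE_\sF$ consists of the pairs $(u,w)$ such that:
\begin{enumerate}
\item $u:[0,T]\to L^1_+$ is weakly continuous, and $\sE(u_0)<\infty$;
\item $w:\Omega\to\R$ is measurable, and $\sA(u,w)<\infty$;
\item \eqref{CE} holds for all $0\le s<t\le T$ and all $\varphi\in\sF$ with $\int_s^t\iint_E|\dn\varphi\;w_r|\dd\vartheta\dd r<\infty$.
\end{enumerate}
An \emph{$\sF$-solution} is a pair $(u,w)\in\CE_\sF$ with $\sL_t(u,w)=0$ for all $t\in[0,T]$. A \Refl{} solution is an $\cX$-solution.
\end{definition}

\begin{remark}
If $\alpha[u]$ is bounded, every $\varphi\in\sF$ satisfies the integrability condition in (3), by \eqref{young}. Under \eqref{HRTsetting}, the elements of $\CE_\cX$ with bounded density therefore form the class $\mathcal{RCE}([0,T])$ of \cite{HRT}.
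\end{remark}

\section{Gradient system structures}\label{s:structure}

We fix a test space $\sF$.

\subsection{Cutting off test functions}
The admissible test functions in Definition~\ref{def:CE} depend on the curve. We first reformulate the equation so that every $\varphi\in\sF$ can be used.

Let $(u,w)$ satisfy conditions (1) and (2) of that definition, and fix $s<t$. Let $U$, $W$, and $\overline W$ be the averages of $u_r$, $w_r$, and $|w_r|$ over $r\in[s,t]$. By \eqref{young} with $\xi=1$, $\overline W$ is finite $\vartheta$-a.e. Jensen's inequality gives
\begin{equation}\label{jensen}
(t-s)\big(\sR(U,\overline W)+\sD_\sF(U)\big)\le\sA(u,w).
\end{equation}
For $k\ge1$ let
\[
\chi_k(p)=\min\{1,(2-\phi'(p)/k)_+\},\qquad\sigma_k(p,q)=\min\{\chi_k(p),\chi_k(q)\}.
\]
The function $\chi_k$ is Lipschitz by Lemma~\ref{l:convex}(1). It equals $1$ at $u_*$, vanishes beyond some level $M_k$, and increases to $1$ as $k\to\infty$. For $\varphi\in\sF$ put $\varphi_k=\varphi\,\chi_k(U)$ and
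\[
\mathrm{Res}_k(u,w)=\int_V\varphi_k\,(u_t-u_s)\dd\pi-\frac{t-s}2\iint_E\sigma_k[U]\,\dn\varphi\;W\dd\vartheta .
\]

\begin{lemma}\label{l:cut}
\begin{enumerate}
\item We have $\varphi_k\in\sF$, and both $\sigma_k[U]\dn\varphi\,\overline W$ and $\dn\varphi_k\,\overline W$ belong to $L^1(\vartheta)$.
\item If \eqref{CE} holds on $[s,t]$ for $\varphi_k$, then $|\mathrm{Res}_k(u,w)|\le\|\varphi\|_\infty\sA(u,w)/k$.
\item If $\mathrm{Res}_k(u,w)\to0$ and $\dn\varphi\,\overline W\in L^1(\vartheta)$, then \eqref{CE} holds on $[s,t]$ for $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{jensen} and Lemma~\ref{l:DF}, $\chi_k(U)-1\in\sF$. Hence $\varphi_k=\varphi+\varphi(\chi_k(U)-1)\in\sF$. Where $\sigma_k[U]>0$, we have $U\le M_k$ at both ends of the edge, so
\begin{equation}\label{mainpart}
\alpha[U]\,\psi^*(\sigma_k[U]\dn\varphi)\le\alpha(M_k,M_k)\,\psi^*(\dn\varphi)\in L^1(\vartheta).
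\end{equation}
With \eqref{young} and \eqref{jensen}, this gives $\sigma_k[U]\dn\varphi\,\overline W\in L^1(\vartheta)$.

If $\chi_k(U(x))\le\chi_k(U(y))$, then $\dn\varphi_k=\chi_k(U(x))\dn\varphi+\varphi(y)\dn\chi_k(U)$ at $(x,y)$. The other case is symmetric. Hence
\[
|\dn\varphi_k-\sigma_k[U]\dn\varphi|\le\|\varphi\|_\infty|\dn\chi_k(U)| .
\]
The function $\beta=k\chi_k$ is admissible in \eqref{beta}. Using \eqref{jensen}, we obtain
\[
\frac{t-s}2\iint_E|\dn\varphi_k-\sigma_k[U]\dn\varphi|\;\overline W\dd\vartheta\le\frac{\|\varphi\|_\infty}k\,\sA(u,w).
\]
This proves (1) and (2). Part (3) follows by dominated convergence.
\end{proof}

\begin{prop}\label{p:closed}
\begin{enumerate}
\item The class $\CE_\sF$ is convex.
\item Let $(u^n,w^n)\in\CE_\sF$ with $\sup_n\sA(u^n,w^n)<\infty$. Suppose that $u^n_t\to u_t$ in $L^1(\pi)$ uniformly in $t$, that $\sE(u_0)<\infty$, and that $w^n\to w$ in $L^1(\mathrm dt\otimes m)$. Then $(u,w)\in\CE_\sF$.
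\end{enumerate}
\end{prop}

\begin{proof}
In both cases, conditions (1) and (2) of Definition~\ref{def:CE} follow from convexity or lower semicontinuity. Fix $s<t$ and $\varphi\in\sF$.

(1) Let $(u^\theta,w^\theta)=(1-\theta)(u,w)+\theta(\tilde u,\tilde w)$ with $\theta\in(0,1)$, and form $\varphi_k$ with the average of $u^\theta$. The pair $(u^\theta,(1-\theta)|w|+\theta|\tilde w|)$ has finite $\sA$. Lemma~\ref{l:cut}(1), applied to this pair, shows that $\varphi_k$ is admissible on $[s,t]$ for both $(u,w)$ and $(\tilde u,\tilde w)$. So $(u^\theta,w^\theta)$ satisfies \eqref{CE} for $\varphi_k$. Conclude by Lemma~\ref{l:cut}(2),(3).

(2) By Lemma~\ref{l:cut}, $|\mathrm{Res}_k(u^n,w^n)|\le C/k$ with $C$ independent of $n$ and $k$. Along a subsequence, $U^n\to U$ $\pi$-a.e.\ and $W^n\to W$ $\vartheta$-a.e. Apply Lemma~\ref{l:flux}(1) on $(E,\vartheta)$ to the fluxes $W^n$, with $b_n=\alpha[U^n]$ and $\zeta_n=\sigma_k[U^n]\dn\varphi$. Its hypotheses hold by \eqref{jensen} and \eqref{mainpart}. We find that $\mathrm{Res}_k(u^n,w^n)\to\mathrm{Res}_k(u,w)$ for fixed $k$. Hence $|\mathrm{Res}_k(u,w)|\le C/k$, and Lemma~\ref{l:cut}(3) applies.
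\end{proof}

\subsection{The chain rule}
The next two theorems prove Main Theorem~\ref{main1}.

\begin{theorem}\label{th:chain}
Let $(u,w)\in\CE_\sF$, and put $G=\hat\psi(w,\alpha[u])+D[u]\in L^1(\mu)$. Then $|\Lambda[u]\,w|\le G$ $\mu$-a.e., and
\begin{equation}\label{CR}
\sE(u_t)-\sE(u_s)=\frac12\int_s^t\!\!\iint_E\Lambda[u_r]\,w_r\dd\vartheta\dd r\qquad\text{for all }0\le s\le t\le T .
\end{equation}
Moreover, $u\in C([0,T];L^1(\pi))$.
\end{theorem}

\begin{proof}
For an integer $k\ge1$ let $\tau_k(p)=(p\vee k^{-1})\wedge k$, and define
\[
\beta_k(p)=\phi'(\tau_k(p))-\phi'(\tau_k(u_*)),\qquad B_k(p)=\int_{u_*}^p\beta_k(q)\dd q .
\]
The function $\beta_k$ is nondecreasing, Lipschitz, constant near infinity, zero at $u_*$, and admissible in \eqref{beta}. As $k\to\infty$, we have $B_k\uparrow\phi$ and $\beta_k(q)-\beta_k(p)\to\Lambda(p,q)$ for all $p,q\ge0$.

\step{Step 1: the averaged curve.}
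For $t\le T-h$, write $f^h_t=\frac1h\int_t^{t+h}f_r\dd r$. By \eqref{jensen} and Lemma~\ref{l:DF}, $\beta_k(u^h_t)\in\sF$. By \eqref{beta} and Jensen's inequality on each edge,
\begin{equation}\label{dominate}
|\dn\beta_k(u^h_t)|\;|w|^h_t\le\hat\psi\big(|w|^h_t,\alpha[u^h_t]\big)+D[u^h_t]\le G^h_t\qquad\vartheta\text{-a.e.}
\end{equation}
Thus $\beta_k(u^h_t)$ is an admissible test function on every subinterval of $[t,t+h]$. For a.e.\ $x$, the function $r\mapsto u^h_r(x)$ is absolutely continuous with derivative $(u_{r+h}(x)-u_r(x))/h$. Therefore, for $s\le t\le T-h$,
\begin{equation}\label{CRh}
\begin{aligned}
\int_V\big(B_k(u^h_t)-B_k(u^h_s)\big)\dd\pi&=\int_s^t\frac1h\int_V\beta_k(u^h_r)(u_{r+h}-u_r)\dd\pi\dd r\\
&=\frac12\int_s^t\!\!\iint_E\dn\beta_k(u^h_r)\,w^h_r\dd\vartheta\dd r .
\end{aligned}
\end{equation}

\step{Step 2: the limit $h\downarrow0$.}
Fix $t<T$. Since $u^h_t\rightharpoonup u_t$ and $B_k$ is convex, $\int B_k(u_t)\dd\pi\le\liminf_h\int B_k(u^h_t)\dd\pi$. Conversely, convexity, \eqref{CE}, and \eqref{dominate} give
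\[
\int_V\big(B_k(u^h_t)-B_k(u_t)\big)\dd\pi\le\frac1h\int_t^{t+h}\!\!\int_V\beta_k(u^h_t)(u_r-u_t)\dd\pi\dd r\le\frac12\int_t^{t+h}\!\!\iint_EG_r\dd\vartheta\dd r\longrightarrow0 .
\]
So the left-hand side of \eqref{CRh} converges for all $s\le t<T$. The last integrand in \eqref{CRh} converges $\mu$-a.e., by Lebesgue's differentiation theorem on each edge. It is dominated by $G^h$, which tends to $G$ in $L^1$. Hence
\begin{equation}\label{CRk}
\int_V\big(B_k(u_t)-B_k(u_s)\big)\dd\pi=\frac12\int_s^t\!\!\iint_E\dn\beta_k(u_r)\,w_r\dd\vartheta\dd r
\end{equation}
for $0\le s\le t<T$. We have not used $\sE(u_0)<\infty$, so the same argument applies to $(u_{T-r},-w_{T-r})$. It gives \eqref{CRk} for $0<s\le t\le T$, and hence for all $s\le t$.

\step{Step 3: the limit $k\to\infty$.}
By \eqref{beta}, $|\dn\beta_k(u)\,w|\le G$, and this passes to the pointwise limit $\Lambda[u]w$. Use dominated convergence on the right of \eqref{CRk} and monotone convergence on the left. Taking first $s=0$, we see that $\sE(u_t)<\infty$ for all $t$, and then \eqref{CR} follows. In particular $t\mapsto\sE(u_t)$ is continuous, so $u$ is strongly continuous by Lemma~\ref{l:gap}(2).
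\end{proof}

\begin{theorem}\label{th:char}
For $(u,w)\in\CE_\sF$, the function $t\mapsto\sL_t(u,w)$ is nonnegative and nondecreasing. The following are equivalent:
\begin{enumerate}
\item $\sL_T(u,w)\le0$;
\item $(u,w)$ is an $\sF$-solution;
\item $F[u]$ is defined $\mu$-a.e., and $w=-F[u]$ $\mu$-a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:chain}, $\sL_t=\frac12\int_0^t\iint(G+\Lambda[u]w)\dd\vartheta\dd r$, and the integrand is nonnegative. So (1) and (2) both say that it vanishes a.e. Consider a point where $G<\infty$, and let $(p,q)=(u_r(x),u_r(y))$.

If $p=q$, the integrand is $\hat\psi(w,\alpha(p,p))$, which vanishes exactly when $w=0$. If $(p,q)\in O$, it vanishes exactly when $w=\alpha\,(\psi^*)'(-\Lambda)=-F(p,q)$, by the equality case of Young's inequality. In the remaining case, $G<\infty$ forces $\alpha(p,q)=0$ and $w=0$. The integrand then equals $D(p,q)$, which is positive by Lemma~\ref{l:convex}(2).
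\end{proof}

\subsection{Contraction and uniqueness}

\begin{theorem}\label{th:contr}
Let $(u,w)$ and $(\tilde u,\tilde w)$ be $\sF$-solutions. Then $\sJ_\theta(u_t,\tilde u_t)$, for each $\theta\in(0,1)$, and $\mathscr H(\tilde u_t|u_t)$ are nonincreasing in $t$. If $u_0=\tilde u_0$, the two solutions coincide.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:closed}, the convex combination $(u^\theta,w^\theta)$ belongs to $\CE_\sF$. For $s\le t$, Theorem~\ref{th:char} and the convexity of $\sR$ and $\sD$ give
\begin{align*}
\sE(u^\theta_s)-\sE(u^\theta_t)&\le\int_s^t\big(\sR(u^\theta_r,w^\theta_r)+\sD(u^\theta_r)\big)\dd r\\
&\le(1-\theta)\big(\sE(u_s)-\sE(u_t)\big)+\theta\big(\sE(\tilde u_s)-\sE(\tilde u_t)\big).
\end{align*}
This is the assertion for $\sJ_\theta$, and \eqref{relent} gives the one for $\mathscr H$. If $u_0=\tilde u_0$, then $u=\tilde u$ by Lemma~\ref{l:gap}(1), and $w=\tilde w$ by Theorem~\ref{th:char}.
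\end{proof}

\section{Existence and robustness of solutions}\label{s:results}

Together with Theorems \ref{th:chain} and \ref{th:contr}, the following result gives Main Theorem~\ref{main2}.

\begin{theorem}[Existence]\label{th:exist}
Let $\sF$ be a test space, and let $u^\circ\in L^1_+$ have finite entropy. Then there is an $\sF$-solution with $u_0=u^\circ$. If $u^\circ$ takes its values in a closed interval $I\subset\R_+$, and either $u_*\in I$ or $1\in\sF$, then every $u_t$ takes its values in $I$.
\end{theorem}

Next, let $a_n:E\to[0,A]$ be symmetric and measurable, with $a_n\to1$ $\vartheta$-a.e. A superscript $n$ marks the functionals and spaces built from $a_n\vartheta$. Let $\sF$ be a test space for $\vartheta$, and let $\sF_n$ be test spaces for $a_n\vartheta$. We assume two conditions of Mosco type.
\begin{itemize}
\item[(M1)] Each $\varphi\in\sF$ is the $L^1$ limit of a uniformly bounded sequence $\varphi_n\in\sF_n$ with $\cQ^n(\varphi_n-\varphi)\to0$.
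\item[(M2)] If, along a subsequence, $\varphi_n\in\sF_n$, $\sup_n(\|\varphi_n\|_\infty+\cQ^n(\varphi_n))<\infty$, and $\varphi_n\rightharpoonup\varphi$ in $L^1(\pi)$, then $\varphi\in\sF$.
\end{itemize}

\begin{theorem}[Robustness]\label{th:robust}
Assume \textup{(M1)} and \textup{(M2)}. Let $u^{\circ,n}\rightharpoonup u^\circ$ in $L^1(\pi)$, with finite entropies and $\sE(u^{\circ,n})\to\sE(u^\circ)$. Let $(u^n,w^n)$ and $(u,w)$ be the corresponding $\sF_n$-solutions and $\sF$-solution. Then $u^n\to u$ in $C([0,T];L^1(\pi))$, and for every $t\in[0,T]$,
\[
\sE(u^n_t)\to\sE(u_t),\qquad\int_0^t\sR^n(u^n_r,w^n_r)\dd r\to\int_0^t\sR(u_r,w_r)\dd r,\qquad\int_0^t\sD^n(u^n_r)\dd r\to\int_0^t\sD(u_r)\dd r .
\]
\end{theorem}

Main Theorem~\ref{main3} is the case $\sF=\cX$, $\sF_n=\cX^n$. Indeed, $\cX\subset\cX^n$, so (M1) holds with $\varphi_n=\varphi$. For (M2), put $\underline a_N=\inf_{n\ge N}a_n$. The functional $\iint\underline a_N\psi^*(\dn\varphi)\dd\vartheta$ is weakly lower semicontinuous and bounded by $\cQ^n(\varphi)$ for $n\ge N$, and $\underline a_N\uparrow1$.

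Both theorems are proved in Section~\ref{s:proofs}.

\begin{cor}[The linear case]\label{cor:linear}
Let $\psi^*$ be quadratic at zero, and let $F(p,q)=q-p$ wherever $F$ is defined. Let $(P_t)$ be the Markov semigroup on $L^1(\pi)$ of the Dirichlet form $\frac12\iint\dn f\,\dn g\dd\vartheta$, whose domain $\overline\sF$ is the closure of $\sF$. Then the $\sF$-solution is $u_t=u_*+P_t(u^\circ-u_*)$.
\end{cor}

\begin{proof}
For bounded $u^\circ$, Lemma~\ref{l:convex}(2) gives $u-u_*\in L^2(0,T;\overline\sF)$, and Theorem~\ref{th:char} gives $w=-\dn u$. So $u-u_*$ is the unique variational solution of the linear problem for this form \cite[Chapter 3]{LM}. For general data, apply Theorem~\ref{th:robust} with $a_n=1$, $\sF_n=\sF$, and $u^{\circ,n}=u^\circ\wedge n$. Here (M2) follows from (F2) and Mazur's lemma.
\end{proof}

\section{An application to Lipschitz test functions}\label{s:lip}

In this section $(V,\dV)$ is a separable metric space with its Borel $\sigma$-algebra, $\vartheta=\pi(\mathrm dx)\kappa(x,\mathrm dy)$, and \eqref{HRTsetting} holds. Then $\Lipb(V)\subset\cX=\cX_2$. As in \cite[Definition 4.1]{HRT}, a \Diss{} solution is a pair $(u,w)$ with $\sE(u_0)<\infty$ and $(1\wedge\dV)w\in L^1(\mu)$, which satisfies \eqref{CE} for all $\varphi\in\Lipb(V)$ and $\sL_t\le0$ for all $t$. Its entropy is bounded, so $u$ is weakly continuous in $L^1(\pi)$.

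Let $\sF_\dV$ be the set of bounded functions in the closure of $\Lipb(V)$ for the norm $\|f\|_{L^2(\pi)}+\|\dn f\|_{L^2(\vartheta)}$. It is a test space by Example~\ref{ex:dirichlet}. By truncation, approximating sequences can be taken uniformly bounded \cite[Lemma C.1]{HRT}. The density property of \cite{HRT} is the equality $\sF_\dV=\cX_2$.

If $\Lipb(V)\subset\sF$, then every $\sF$-solution is \Diss. Indeed, $(1\wedge\dV)w\in L^1(\mu)$ by \eqref{young} and the bound
\[
\iint_E\alpha[u_t]\,(1\wedge\dV^2)\dd\vartheta\le Cc_\kappa\big(\pi(V)+2\|u_t\|_{L^1}\big).
\]

\subsection{When the density property gives uniqueness}

\begin{proof}[Proof of Main Theorem~\ref{main4}, parts (1) and (2)]
Suppose that $\sF_\dV=\cX_2$, and let $(u,w)$ be \Diss{} with $\alpha[u]$ bounded. We argue as in \cite[Theorem 4.13]{HRT}. Given $\varphi\in\cX_2$, take a uniformly bounded Lipschitz approximation $\varphi_n$. By \eqref{young} and \eqref{doubling},
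\[
\lambda\int_\Omega|\dn(\varphi_n-\varphi)\,w|\dd\mu\le2\sE(u_0)+C_\lambda\cQ(\varphi_n-\varphi)\qquad\text{for all }\lambda>0 .
\]
Hence \eqref{CE} passes to the limit and $(u,w)\in\CE_\cX$. By Theorem~\ref{th:char}, $(u,w)$ is the \Refl{} solution. With Theorem~\ref{th:exist}, this proves (2) and one implication in (1).

Conversely, suppose that there is $u^\circ\in\cX_2\setminus\sF_\dV$. After adding a constant, we may assume $u^\circ\ge1$. Then $\xi=\phi'(u^\circ)\in\cX_2$. The \Refl{} solution $(u,w)$ and the $\sF_\dV$-solution starting from $u^\circ$ are both \Diss{} and have bounded densities. By the convexity of $\phi$, \eqref{CE}, and \eqref{young},
\[
\int_0^t\big(\sR(u_r,w_r)+\sD(u_r)\big)\dd r=\sE(u^\circ)-\sE(u_t)\le\int_V\xi\,(u^\circ-u_t)\dd\pi\le\int_0^t\sR(u_r,w_r)\dd r+Ct .
\]
Thus $\int_0^t\sD(u_r)\dd r\le Ct$. If the two solutions had the same density, then $\sD_{\sF_\dV}(u_r)=\sD(u_r)$ for a.e.\ $r$, and $\sD_{\sF_\dV}(u_{t_n})\le C$ for some $t_n\downarrow0$. Lemma~\ref{l:DF} would give $\sD_{\sF_\dV}(u^\circ)<\infty$, and so $u^\circ\in\sF_\dV$, a contradiction.
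\end{proof}

\subsection{Non-uniqueness under the density property}
The graph in our example is a disjoint union of edges, placed across the gaps of a Cantor set. Lipschitz functions cannot tell this graph from an interval. Its total resistance is infinite, but a small amount of mass, placed at high density, makes the weighted resistance finite.

\begin{proof}[Proof of Main Theorem~\ref{main4}, part (3)]
\step{Step 1: the space.}
Enumerate $\mathbb Q\cap[0,1]$ as $(\omega_n)_{n\ge0}$, with $\omega_0=0$ and $\omega_1=1$. Let $\ell_0=\ell_1=1$, and let $\ell_n\in(0,2^{-n}]$ for $n\ge2$ be chosen below. Put
\[
L=\sum_n\ell_n,\qquad x_n=\sum_{i:\,\omega_i<\omega_n}\ell_i,\qquad y_n=x_n+\ell_n,\qquad V=[0,L]\setminus\bigcup_n(x_n,y_n).
\]
The intervals $[x_n,y_n]$ are disjoint, and $V$ is compact and Lebesgue-null. With the Euclidean metric, define
\[
\pi=\sum_n\ell_n^2(\delta_{x_n}+\delta_{y_n}),\qquad\kappa(x_n,\cdot)=\ell_n^{-2}\delta_{y_n},\qquad\kappa(y_n,\cdot)=\ell_n^{-2}\delta_{x_n},
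\]
and $\kappa(x,\cdot)=0$ at all other points. Then $c_\kappa=1$, and $\vartheta$ is the counting measure on the edges $(x_n,y_n)$ and $(y_n,x_n)$.

Extend $\varphi\in\Lipb(V)$ affinely across the gaps. Since $V$ is null, $\varphi(z)-\varphi(0)=\sum_{n:\,y_n\le z}\dn\varphi(x_n,y_n)$ for $z\in V$, with absolute convergence. So every finite signed measure $\nu$ with $\nu(V)=0$ satisfies
\begin{equation}\label{cantor}
\int_V\varphi\dd\nu=\sum_n\nu([y_n,L])\,\dn\varphi(x_n,y_n).
\end{equation}

\step{Step 2: the density property.}
The function $H_n=\mathbf 1_{[y_n,L]}$ is Lipschitz on $V$, and its gradient is carried by the $n$-th edge. For $n\ne0$, choose indices $n_i$ with $\omega_{n_i}$ strictly increasing to $\omega_n$. The averages $K^{-1}\sum_{i=1}^KH_{n_i}$ converge at every atom to $\mathbf 1_{[x_n,L]}$, whose gradient vanishes $\vartheta$-a.e. Their gradients have squared norm $2/K$. Hence $\mathbf 1_{[x_n,L]}\in\sF_\dV$, which is also true for $n=0$. Approaching $\omega_n$ from above gives $\mathbf 1_{(y_n,L]}\in\sF_\dV$ in the same way.

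Taking differences with $H_n$, we find that $\mathbf 1_{\{x_n\}},\mathbf 1_{\{y_n\}}\in\sF_\dV$. Every $\varphi\in\cX_2$ is the limit of its restrictions to the first $N$ pairs $\{x_n,y_n\}$. So $\sF_\dV=\cX_2$.

\step{Step 3: the curve.}
Let $u^\circ=3$ on $\{x_0,y_0\}$ and $u^\circ=1$ elsewhere. Then $\sD(u^\circ)=0$, so the constant curve with zero flux is a \Diss{} solution. We construct a second one on $[0,1]$, and keep it constant afterwards if $T>1$. It takes a common value $v_n(t)$ at $x_n$ and $y_n$, so its Fisher information vanishes too.

Let $\eps\in(0,1/4]$. As $\alpha$ is monotone and unbounded, for $n\ge2$ there is $R_n\ge1$ with $\alpha(R_n,R_n)\ge2^n$. Choose $\ell_n$ so small that
\[
\ell_n^2\,4^nR_n\big(1+|\phi'(1)|+|\phi'(R_n)|\big)\le\eps^2 .
\]
For $n\ge2$, let $v_n$ be equal to $1$ on $[0,2^{-n}]$, equal to $R_n$ on $[2^{1-n},1]$, and affine in between. At a.e.\ time at most one of these functions is changing, so
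\begin{equation}\label{filling}
\sum_{n\ge2}\ell_n^2\,\dot v_n\,\big(1+|\phi'(v_n)|\big)\le\eps^2t .
\end{equation}
Finally, put
\[
v_1(t)=1+\eps t^2,\qquad v_0(t)=3-\eps t^2-\sum_{n\ge2}\ell_n^2\,(v_n(t)-1).
\]
Then $1\le v_1\le3/2$ and $2\le v_0\le3$. The curve $\rho_t=u_t\pi$ has constant mass, and $\|\dot\rho_t\|_{\mathrm{TV}}\le9\eps t$. Define
\[
w_t(x_n,y_n)=-w_t(y_n,x_n)=J_n(t):=\dot\rho_t([y_n,L]).
\]
Since $|J_n(t)|\le9\eps t$, we have $(1\wedge\dV)w\in L^1(\mu)$. By \eqref{cantor}, \eqref{CE} holds for all Lipschitz functions.

\step{Step 4: the energy-dissipation inequality.}
Below, $C$ depends only on $\phi,\psi^*,\alpha$. Let $\gamma=\phi'(2)-\phi'(3/2)>0$. By \eqref{filling}, $\sE(u_t)=2\sum_n\ell_n^2\phi(v_n(t))$ is absolutely continuous, and
\[
\frac{\mathrm d}{\mathrm dt}\sE(u_t)\le-4\gamma\eps t+C\eps^2t .
\]
Put $\alpha_n=\alpha(v_n,v_n)\ge\alpha(1,1)$. For all but at most $3+\log_2(1/t)$ indices we have $\alpha_n\ge2^n$ at time $t$. Since $\psi^*$ is quadratic at zero, $\psi(z)\le Cz^2$ for $|z|\le9/\alpha(1,1)$. Therefore
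\[
\sR(u_t,w_t)=\sum_n\alpha_n\,\psi(J_n/\alpha_n)\le C\eps^2t^2\sum_n\frac1{\alpha_n}\le C\eps^2t^2\big(1+\log(1/t)\big)\le C\eps^2t .
\]
For small $\eps$ we conclude that $\frac{\mathrm d}{\mathrm dt}\sE(u_t)+\sR(u_t,w_t)\le0$ a.e. So $(u,w)$ is a nonconstant \Diss{} solution starting from $u^\circ$.
\end{proof}

\section{Proofs of Theorems \ref{th:exist} and \ref{th:robust}}\label{s:proofs}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
In Steps 1--3, $u^\circ$ takes its values in a compact interval $I\subset[0,M]$, and either $u_*\in I$ or $1\in\sF$. On the space
\[
Z=L^1(\mathrm dt\otimes\pi)\times L^1(\pi)\times L^1(\mathrm dt\otimes m)
\]
define $\Phi(u,v,w)=\sE(v)+\sA(u,w)$ if $u$ and $v$ take their values in $I$, and $\Phi=+\infty$ otherwise. The variable $v$ stands for the final state. The functional $\Phi$ is nonnegative, convex, and lower semicontinuous. By Lemma~\ref{l:flux}(2), its sublevel sets are weakly compact.

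Let $\mathcal T$ be the linear span of the functions $\xi_t=\eta(t)\varphi$ with $\eta\in C^1([0,T])$ and $\varphi\in\sF$. For $\xi\in\mathcal T$ and $z=(u,v,w)$ with $\Phi(z)<\infty$, put
\[
\mathsf r_\xi(z)=\int_V(\xi_0u^\circ-\xi_Tv)\dd\pi+\int_0^T\!\!\int_V\dot\xi_t\,u_t\dd\pi\dd t+\frac12\int_\Omega\dn\xi\;w\dd\mu .
\]
This is linear in $\xi$ and affine in $z$. By Lemma~\ref{l:flux}(3), it is weakly continuous on the sublevel sets of $\Phi$.

\step{Step 1: for every $\xi\in\mathcal T$ there is $z$ with $\Phi(z)<\infty$ and $\Phi(z)+\mathsf r_\xi(z)\le\sE(u^\circ)$.}
For $a\in\R$, let $\phi_I^*(a)=\max_{p\in I}\{ap-\phi(p)\}$, and let $P(a)$ be the unique maximizer. Then $\phi_I^*\in C^1(\R)$, with derivative $P$. If $p=P(a)<q=P(b)$, optimality gives $a\le\phi'(p)$ and $\phi'(q)\le b$. Hence
\[
c_M(q-p)\le\Lambda(p,q)\le b-a .
\]
So $P$ is Lipschitz. Also $D(p,q)\le\liminf_{p'\downarrow p}D^+(p',q)=\alpha(p,q)\psi^*(\Lambda(p,q))$, and therefore
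\begin{equation}\label{DP}
D(P(a),P(b))\le\alpha(P(a),P(b))\,\psi^*(b-a)\qquad\text{for all }a,b\in\R .
\end{equation}
Choose
\[
u_t=P(\xi_t),\qquad v=P(\xi_T),\qquad w_t=-\alpha[u_t]\,(\psi^*)'(\dn\xi_t).
\]
Since $P(0)=u_*$ or $1\in\sF$, (F1) gives $u_t-u_*\in\sF$. Thus $\sD_\sF(u_t)=\sD(u_t)$. The flux is bounded, and $\hat\psi(w,\alpha[u])\le|\dn\xi\,w|\le\alpha[u]\psi^*(2\dn\xi)$ by the convexity of $\psi^*$. With \eqref{doubling} and \eqref{DP}, this shows $\Phi(z)<\infty$. By the equality case of Young's inequality and \eqref{DP},
\[
\hat\psi(w,\alpha[u])+\dn\xi\;w+D[u]=-\alpha[u]\psi^*(\dn\xi)+D[u]\le0 .
\]
Moreover, $\phi(v)-\xi_Tv=-\phi_I^*(\xi_T)$ and $\dot\xi_tu_t=\frac{\mathrm d}{\mathrm dt}\phi_I^*(\xi_t)$. Adding up, we obtain
\[
\Phi(z)+\mathsf r_\xi(z)\le\int_V\big(\xi_0u^\circ-\phi_I^*(\xi_0)\big)\dd\pi\le\sE(u^\circ).
\]

\step{Step 2: there is $z$ with $\Phi(z)\le\sE(u^\circ)$ and $\mathsf r_\xi(z)=0$ for all $\xi\in\mathcal T$.}
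By weak compactness, it suffices to treat finitely many $\xi^1,\dots,\xi^N$. The set
\[
\mathcal K=\big\{(\mathsf r_{\xi^1}(z),\dots,\mathsf r_{\xi^N}(z),l):\ \Phi(z)\le l<\infty\big\}\subset\R^{N+1}
\]
is nonempty and convex, and it is closed by weak compactness. Suppose that $(0,\sE(u^\circ))\notin\mathcal K$. Strict separation gives $\xi$ in the span of the $\xi^i$, a number $b$, and $\delta>0$ such that
\[
\mathsf r_\xi(z)+b\,l\ge b\,\sE(u^\circ)+\delta\qquad\text{whenever }\Phi(z)\le l<\infty .
\]
Letting $l\to\infty$ shows that $b\ge0$. Since $l\ge0$, we may increase $b$ slightly at the cost of halving $\delta$. So we may assume $b>0$. Then $\mathsf r_{\xi/b}(z)+\Phi(z)>\sE(u^\circ)$ whenever $\Phi(z)<\infty$, which contradicts Step 1.

\step{Step 3: the solution for bounded data.}
Let $z=(u,v,w)$ be as in Step 2. For $\varphi\in\sF$ define the continuous function
\[
f_\varphi(t)=\int_V\varphi\,u^\circ\dd\pi+\frac12\int_0^t\!\!\iint_E\dn\varphi\;w_r\dd\vartheta\dd r .
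\]
The identities $\mathsf r_{\eta\varphi}(z)=0$ say that $\int\varphi u_t\dd\pi=f_\varphi(t)$ for a.e.\ $t$, and that $\int\varphi v\dd\pi=f_\varphi(T)$. The first equality holds for all $\varphi$ simultaneously at every Lebesgue point of $u:[0,T]\to L^1(\pi)$. As $u$ is bounded and $\sF$ is dense, $u$ extends from these points to a weakly continuous $I$-valued curve with $\int\varphi u_t\dd\pi=f_\varphi(t)$ for all $t$.

Thus $u_0=u^\circ$, $u_T=v$, and $(u,w)\in\CE_\sF$. Since $\sL_T(u,w)=\Phi(z)-\sE(u^\circ)\le0$, the pair is an $\sF$-solution by Theorem~\ref{th:char}.

\step{Step 4: general data.}
For integers $n\ge u_*$, let $(u^n,w^n)$ be the solution starting from $u^\circ\wedge n$. Then
\begin{equation}\label{apriori}
\sup_t\sE(u^n_t)\le\sE(u^\circ),\qquad\sE(u^n_T)+\sA(u^n,w^n)\le\sE(u^\circ).
\end{equation}
By Theorem~\ref{th:contr} and Lemma~\ref{l:gap}(3), for $n'\ge n$,
\[
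\sup_t\sJ(u^n_t,u^{n'}_t)\le\int_{\{u^\circ>n\}}\phi(u^\circ)\dd\pi\longrightarrow0 .
\]
By Lemma~\ref{l:gap}(1), $u^n$ converges in $C([0,T];L^1(\pi))$ to a curve $u$ with $u_0=u^\circ$.

By Lemma~\ref{l:flux}(2) and Mazur's lemma, there are convex combinations $(\tilde u^n,\tilde w^n)$ of the pairs $(u^{n'},w^{n'})$, $n'\ge n$, whose fluxes converge strongly in $L^1(\mathrm dt\otimes m)$ to some $w$. These combinations satisfy \eqref{apriori}, and $\tilde u^n\to u$ uniformly. Both parts of Proposition~\ref{p:closed} now give $(u,w)\in\CE_\sF$. By lower semicontinuity $\sL_T(u,w)\le0$, so $(u,w)$ is an $\sF$-solution. The constraint $u_t\in I$ holds for $u^n$ with $n$ large, by Step 3 and uniqueness, and it passes to the limit.
\end{proof}

\subsection{Robustness}

\begin{proof}[Proof of Theorem~\ref{th:robust}]
\step{Step 1: a fixed bounded datum.}
Suppose that $u^{\circ,n}=u^\circ\le M$, with $M\ge u_*$. Then $0\le u^n\le M$. Put $j^n=a_nw^n$, so that $a_n\hat\psi(w^n,\alpha[u^n])=\hat\psi(j^n,a_n\alpha[u^n])$. The energy balance gives
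\[
\int_\Omega\hat\psi\big(j^n,A\,\alpha(M,M)\big)\dd\mu\le2\sE(u^\circ).
\]
By Lemma~\ref{l:flux}(2), every subsequence has a further subsequence along which $j^n\rightharpoonup\hat w$ in $L^1(\mathrm dt\otimes m)$. We work along such a subsequence.

Let $\varphi\in\sF$, and take $\varphi_n$ from (M1). By \eqref{young} and \eqref{doubling},
\[
\lambda\int_\Omega|\dn(\varphi_n-\varphi)\,j^n|\dd\mu\le2\sE(u^\circ)+C_\lambda\cQ^n(\varphi_n-\varphi)\qquad\text{for all }\lambda>0,
\]
so the integral on the left tends to zero. Test the $n$-th continuity equation with $\varphi_n$, and use Lemma~\ref{l:flux}(1),(3). Whenever $t_n\to t$, we get
\[
\int_V\varphi\,u^n_{t_n}\dd\pi\longrightarrow\int_V\varphi\,u^\circ\dd\pi+\frac12\int_0^t\!\!\iint_E\dn\varphi\;\hat w_r\dd\vartheta\dd r .
\]
By (F3), there is a weakly continuous curve $\hat u$ with values in $[0,M]$ such that $u^n_{t_n}\rightharpoonup\hat u_t$ whenever $t_n\to t$. The pair $(\hat u,\hat w)$ satisfies \eqref{CE} for all $\varphi\in\sF$.

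Let $\underline a_N=\inf_{n\ge N}a_n$ and $\overline a_N=\sup_{n\ge N}a_n$. For $n\ge N$,
\[
\int_0^t\big(\sR^n(u^n_r,w^n_r)+\sD^n(u^n_r)\big)\dd r\ge\frac12\int_0^t\!\!\iint_E\Big(\hat\psi\big(j^n,\overline a_N\alpha[u^n]\big)+\underline a_ND[u^n]\Big)\dd\vartheta\dd r .
\]
The right-hand side is a convex lower semicontinuous functional of $(u^n,j^n)$, so it is weakly lower semicontinuous. Let $n\to\infty$, and then $N\to\infty$ by Fatou's lemma. With the energy balance for $u^n$, we obtain for every $t$
\begin{equation}\label{limitEDI}
\limsup_n\sE(u^n_t)+\int_0^t\big(\sR(\hat u_r,\hat w_r)+\sD(\hat u_r)\big)\dd r\le\sE(u^\circ).
\end{equation}

It remains to check the boundary condition. Let $U^n$ and $\hat U$ be the averages of $u^n$ and $\hat u$ over $[s,t]$. By \eqref{jensen} and Lemma~\ref{l:convex}(2), $U^n-u_*\in\sF_n$ and $\cQ^n(U^n)$ is bounded. So $\hat U-u_*\in\sF$ by (M2), and
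\[
\sD_\sF(\hat U)=\sD(\hat U)\le\frac1{t-s}\int_s^t\sD(\hat u_r)\dd r .
\]
Let $t\downarrow s$, where $s$ is a Lebesgue point of both $\hat u$ and $\sD(\hat u)$. Lemma~\ref{l:DF} gives $\sD_\sF(\hat u_s)=\sD(\hat u_s)$.

Thus $(\hat u,\hat w)\in\CE_\sF$, and $\sL_T(\hat u,\hat w)\le0$ by \eqref{limitEDI}. By Theorems \ref{th:char} and \ref{th:contr}, $(\hat u,\hat w)=(u,w)$. Now \eqref{limitEDI} reads $\limsup_n\sE(u^n_t)\le\sE(u_t)$. The functions $t\mapsto\sE(u^n_t)$ are nonincreasing, and $t\mapsto\sE(u_t)$ is continuous. Hence $\limsup_n\sE(u^n_{t_n})\le\sE(u_t)$ whenever $t_n\to t$. By Lemma~\ref{l:gap}(2), $u^n_{t_n}\to u_t$ strongly. This is uniform convergence, and it holds for the whole sequence because the limit is unique.

\step{Step 2: general data.}
For $M\ge u_*$, let $u^{n,M}$ and $u^M$ be the solutions of the $n$-th system and of the limit system with datum $u^\circ\wedge M$. By Theorem~\ref{th:contr} and Lemma~\ref{l:gap}(2),(3), both
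\[
\limsup_n\,\sup_t\sJ(u^n_t,u^{n,M}_t)\qquad\text{and}\qquad\sup_t\sJ(u_t,u^M_t)
\]
are at most $\int_{\{u^\circ>M\}}\phi(u^\circ)\dd\pi$. All the entropies involved are uniformly bounded. By Lemma~\ref{l:gap}(1), the corresponding uniform $L^1$ distances are small for large $M$. Since $u^{n,M}\to u^M$ by Step 1, we conclude that $u^n\to u$ in $C([0,T];L^1(\pi))$.

\step{Step 3: convergence of the functionals.}
We may pass to a subsequence along which $u^n\to u$ a.e.\ on $[0,T]\times V$. By Theorem~\ref{th:char}, at $\mu$-a.e.\ point one of two cases occurs. Either $u_r(x)=u_r(y)$ and $w=0$, so that the limit action density vanishes. Or $(u_r(x),u_r(y))\in O$, and then $w^n=-F[u^n]$ for large $n$, which tends to $w$ by the continuity of $F$ on $O$.

By Fatou's lemma, each of the three limit quantities in the statement is at most the lower limit of the corresponding sequence. The sum of the three sequences is $\sE(u^{\circ,n})$, which converges to the sum $\sE(u^\circ)$ of the three limit quantities. Hence each sequence converges.
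\end{proof}

\appendix
\section{Examples on ladder graphs}

In both examples, $V$ is a connected, locally finite graph and $n$ ranges over $\{1,2,\dots\}$. The measure $\vartheta$ gives each oriented edge its conductance, and $\kappa(x,\{y\})=\vartheta(\{(x,y)\})/\pi(\{x\})$. The path metric with edge lengths $\max\{\kappa(x,V),\kappa(y,V)\}^{-1/2}$ has $c_\kappa\le1$, so both graphs fit the setting of \cite{HRT}.

\begin{example}[No metric has the density property]
Let $V$ consist of the vertices $(n,\pm)$, each of mass $8^{-n}$. Join $(n,\pm)$ to $(n+1,\pm)$ with conductance $4^n$, and $(n,+)$ to $(n,-)$ with conductance $2^{-n}$. By the Cauchy--Schwarz inequality along the two rails,
\[
\mathsf j(\varphi)=\lim_{n\to\infty}\big(\varphi(n,+)-\varphi(n,-)\big)
\]
exists for $\varphi\in\cX_2$, and $|\mathsf j(\varphi)|\le C(\|\varphi\|_{L^1(\pi)}+\|\dn\varphi\|_{L^2(\vartheta)})$.

Any metric with $c_\kappa<\infty$ satisfies $1\wedge\dV^2((n,+),(n,-))\le c_\kappa4^{-n}$. So $\mathsf j$ vanishes on $\Lipb(V)$. But $\varphi(n,\pm)=\pm1$ belongs to $\cX_2$, and $\mathsf j(\varphi)=2$. Thus $\Lipb(V)$ is not dense in $\cX_2$. By Main Theorem~\ref{main4}(1), bounded \Diss{} solutions fail to be unique for every admissible metric.
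\end{example}

\begin{example}[Failure without convexity]\label{ex:nonconvex}
Let $\phi(p)=p^2/2$, $\psi^*(\xi)=\xi^2/2$, and $\alpha(p,q)=\sqrt{pq}$. Assumptions \ref{A:E}--\ref{A:F} hold, but $D(p,q)=\frac12\sqrt{pq}\,(p-q)^2$ is not convex.

Let $V$ consist of the vertices $(n,+)$, $(n,0)$, $(n,-)$, each of mass $2^{-n}$. Join $(n,\pm)$ to $(n+1,\pm)$ with conductance $4^n$, and $(n,0)$ to $(n,\pm)$ with conductance $1$. Every $\varphi\in\cX_2$ has a limit along each rail, and the two limits agree. For $\delta\in C^1([0,T];[0,1/2])$, put
\[
u_t(n,\pm)=1\pm\delta(t),\qquad u_t(n,0)=0,\qquad w_t\big((n,\pm),(n+1,\pm)\big)=\mp\,\dot\delta(t)\,(1-2^{-n})\,4^{-n}.
\]
Extend $w$ antisymmetrically, and by zero on the other edges. Summation by parts shows that \eqref{CE} holds for all $\varphi\in\cX_2$, because the two boundary terms at infinity cancel. With $K=\sum_n(1-2^{-n})^24^{-n}$ we have
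\[
\sE(u_t)=1+\delta^2,\qquad\sD(u_t)=0,\qquad\sR(u_t,w_t)=\frac{K\dot\delta^2}{1-\delta^2}.
\]
Take $\delta(0)=1/2$. Then $\sL_t=0$ for all $t$, both when $\delta$ is constant and when $\dot\delta=-2\delta(1-\delta^2)/K$. These are two \Refl{} solutions with bounded densities and the same initial datum. Along the second one, the entropy decreases although $\Lambda[u]\,w=0$, so the chain rule fails.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AL} {\sc H.~W. Alt and S.~Luckhaus}, {\em Quasilinear elliptic-parabolic differential equations}, Math. Z., 183 (1983), pp.~311--341.

\bibitem{Bogachev} {\sc V.~I. Bogachev}, {\em Measure Theory, Vols. I, II}, Springer, Berlin, 2007.

\bibitem{BE} {\sc H.~Brezis and I.~Ekeland}, {\em Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps}, C. R. Acad. Sci. Paris S\'er. A, 282 (1976), pp.~971--974.

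\bibitem{CF} {\sc P.~Cattiaux and M.~Fradon}, {\em Entropy, reversible diffusion processes, and Markov uniqueness}, J. Funct. Anal., 138 (1996), pp.~243--272.

\bibitem{CM} {\sc A.~Chiarini and P.~Mathieu}, {\em Singular weighted Sobolev spaces and diffusion processes: an example (due to V.~V. Zhikov)}, Appl. Anal., 98 (2019), pp.~430--457.

\bibitem{CHLZ} {\sc S.-N. Chow, W.~Huang, Y.~Li, and H.~Zhou}, {\em Fokker--Planck equations for a free energy functional or Markov process on a graph}, Arch. Ration. Mech. Anal., 203 (2012), pp.~969--1008.

\bibitem{EL} {\sc T.~Eiter and R.~Lasarzik}, {\em Existence of energy-variational solutions to hyperbolic conservation laws}, arXiv:2211.12307.

\bibitem{Erbar14} {\sc M.~Erbar}, {\em Gradient flows of the entropy for jump processes}, Ann. Inst. Henri Poincar\'e Probab. Stat., 50 (2014), pp.~920--945.

\bibitem{ErbarB} {\sc M.~Erbar}, {\em A gradient flow approach to the Boltzmann equation}, arXiv:1603.00540.

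\bibitem{FOT} {\sc M.~Fukushima, Y.~Oshima, and M.~Takeda}, {\em Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{GT} {\sc N.~Ghoussoub and L.~Tzou}, {\em A variational principle for gradient flows}, Math. Ann., 330 (2004), pp.~519--549.

\bibitem{Gigli} {\sc N.~Gigli}, {\em On the heat flow on metric measure spaces: existence, uniqueness and stability}, Calc. Var. Partial Differential Equations, 39 (2010), pp.~101--120.

\bibitem{HRT} {\sc J.~Hoeksema, R.~Rossi, and O.~Tse}, {\em Singular jump processes as generalized gradient flows}, arXiv:2509.19138 (2025).

\bibitem{JKO} {\sc R.~Jordan, D.~Kinderlehrer, and F.~Otto}, {\em The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal., 29 (1998), pp.~1--17.

\bibitem{LM} {\sc J.-L. Lions and E.~Magenes}, {\em Non-Homogeneous Boundary Value Problems and Applications, Vol. I}, Springer, Berlin, 1972.

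\bibitem{Maas} {\sc J.~Maas}, {\em Gradient flows of the entropy for finite Markov chains}, J. Funct. Anal., 261 (2011), pp.~2250--2292.

\bibitem{Mielke} {\sc A.~Mielke}, {\em Geodesic convexity of the relative entropy in reversible Markov chains}, Calc. Var. Partial Differential Equations, 48 (2013), pp.~1--31.

\bibitem{MPR} {\sc A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger}, {\em On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion}, Potential Anal., 41 (2014), pp.~1293--1327.

\bibitem{PRST} {\sc M.~A. Peletier, R.~Rossi, G.~Savar\'e, and O.~Tse}, {\em Jump processes as generalized gradient flows}, Calc. Var. Partial Differential Equations, 61 (2022), Paper No.~33.

\bibitem{PRS} {\sc A.~Pinzi, F.~Riva, and G.~Savar\'e}, {\em A direct method for doubly nonlinear equations via convexification in spaces of measures and duality}, arXiv:2602.09808 (2026).

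\bibitem{Warren} {\sc A.~Warren}, {\em Gradient flow structure for some nonlocal diffusion equations}, arXiv:2412.20969.

\end{thebibliography}

\end{document}
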